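# Hypergraph Maximal Matching against an Adaptive Adversary: The Dependence on the Rank is Exponential

Claude

*Autonomous unpublished manuscript*

## Abstract

Against an oblivious adversary, a maximal matching in a rank-$r$ hypergraph can be maintained with $\mathrm{poly}(r)$ work per update, even in the parallel batch-dynamic setting (Blelloch and Brady, 2025). We show that, under the Strong Exponential Time Hypothesis, this does not extend to an adaptive adversary. For hypergraphs with $m$ edges and rank $O(\log m)$, no algorithm achieves amortized time $m^{1-\varepsilon}$, even for deletions only. Hence any bound of the form $f(r)\,m^{1-\varepsilon}$ requires $f$ to be exponential. The proof also shows that restarting an oblivious algorithm whenever the adversary looks at the matching is essentially optimal.

We complement this with a parallel batch-dynamic algorithm for an adaptive adversary. It does $\mathrm{poly}(r,\log m)\cdot m^{1-1/r}$ work per update and has polylogarithmic depth. Its sequential version is deterministic. When the matching number is bounded, as in the hard instances, the work is $2^{O(r)}\,\mathrm{polylog}\,m$, which matches the lower bound up to the constant in the exponent.

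## 1 Introduction

We study how to keep a matching maximal in a hypergraph whose edges are inserted and deleted, either singly or in batches. Throughout, $r$ bounds the size of an edge and $m$ bounds the number of edges present at any time.

The problem is well understood when the adversary is *oblivious*, meaning that it fixes the updates in advance. For graphs, Baswana, Gupta and Sen [BGS11] obtained logarithmic amortized update time, and Solomon [Sol16] obtained constant time. Assadi and Solomon [AS21] reached $\mathrm{poly}(r)$ time on hypergraphs. Ghaffari and Trygub [GT24] gave a parallel batch-dynamic algorithm. Blelloch and Brady (BB) [BB25] reduced its work to $O(r^3)$ per update, with $O(\log^3 m)$ depth per batch. All of these algorithms depend on the adversary not knowing which edges are matched.

An *adaptive* adversary sees the matching before it chooses the next update. For $n$-vertex graphs, the $O(\sqrt m)$ bound of Neiman and Solomon [NS16] was followed by the first bounds sublinear in $n$, due to Bernstein, Bhattacharya, Kiss and Saranurak [BBKS25]. Chuzhoy, Khanna and Song [CKS26] then obtained $n^{1/2+o(1)}$. For $r\ge 3$ we know of no earlier bound sublinear in $m$, and of no lower bound that separates the two adversaries.

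This raises the question of whether $\mathrm{poly}(r,\log m)$ work per update is possible against an adaptive adversary. We answer it negatively under the Orthogonal Vectors Hypothesis (OVH), which follows from the Strong Exponential Time Hypothesis (SETH).

**Theorem 1.1.** *Assume OVH. For all constants $\gamma\in(0,1]$ and $\varepsilon>0$ there is a constant $c$ such that, with $q=\lceil m^\gamma\rceil$, no algorithm does the following in expected time $O(q\,m^{1-\varepsilon})$ with error probability at most $m^{-2}$:*

1. *receive at most $m$ edges on at most $c\lg m$ vertices, and then*
2. *report a maximal matching initially and after each of up to $q$ adaptively chosen deletions.*

*This holds even if no matching in the hypergraph has more than two edges.*

**Corollary 1.2.** *Assume OVH, and fix $\varepsilon>0$. There is a $\delta>0$ such that, if maximal matching can be maintained against an adaptive adversary in amortized time $f(r)\,m^{1-\varepsilon}$, then $f(r)>2^{\delta r}$ for infinitely many $r$. In particular, no deterministic algorithm has update time $\mathrm{poly}(r,\log m)$.*

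Both statements also bound the work of parallel algorithms.

Theorem 1.1 is tight in the number of times the adversary inspects the matching. Suppose it makes $N$ updates and looks $q$ times. We can restart the BB algorithm with fresh randomness after each look. The updates between consecutive looks are independent of the fresh bits, so the expected work is $O(r^3(N+qm))$. The theorem says that at logarithmic rank the term $qm$ cannot be improved polynomially.

For smaller ranks, one can do better than restarting.

**Theorem 1.3.** *For $r\ge2$, there is a Las Vegas parallel batch-dynamic algorithm for maximal matching against an adaptive adversary. It does $O(r^6\,m^{1-1/r}\log^3 m)$ expected amortized work per update and has $O(r\log^3 m)$ depth per batch with high probability. A deterministic sequential algorithm achieves the same amortized bound.*

**Theorem 1.4.** *If the hypergraph never has a matching with more than $\nu$ edges, the bound on the work in Theorem 1.3 can be replaced by $O(r^2e^r\nu^{r-1}\log^3 m)$.*

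Corollary 1.2 and Theorem 1.4 together determine the dependence on the rank for bounded matching number. It is $2^{\Theta(r)}$ against an adaptive adversary and polynomial against an oblivious one.

These results fall short of the main open problem in the area, which is polylogarithmic update time on *graphs* against an adaptive adversary. The lower bound needs the rank to grow, and for $r=2$ Theorem 1.3 does not improve on known sequential bounds.

### 1.1 Relationship to Prior Work

The closest lower bounds are those of Bernstein, Bhattacharya, Fischer, Kiss and Saranurak [BBFKS26]. They separate the two adversaries for incremental maximal independent set and decremental maximal clique. We share their strategy of letting the reduction play the adversary and using maximality as a certificate.

Their theorems do not directly give ours. The usual encoding of independent sets as matchings makes the rank as large as the degree, and at that rank the oblivious bounds are also polynomial. Our instances have logarithmic rank.

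Abboud et al. [AAG+19] used SETH to rule out update time $r^{1-\varepsilon}$ for dynamic set cover. That is a polynomial bound in $r$, and it does not concern adaptivity. Our lower bound is about maximality and does not apply to set cover, where a $(1+\varepsilon)r$-approximation can be maintained deterministically in $\mathrm{poly}(r,\log m,1/\varepsilon)$ time [BHN19].

Our algorithm gives priority to high-degree vertices, as Neiman and Solomon do. In a graph, such a vertex finds a usable edge by scanning a short part of its adjacency list. In a hypergraph this fails, because a single matched vertex can block any number of its edges. We instead count the unblocked edges by inclusion–exclusion, a standard tool for disjointness problems (see, e.g., [BHKK09]), and use the counts to sample. Dynamic sunflower kernels [AMV17] are a related way to handle small packings sequentially. All of our static matching steps use the parallel greedy algorithm of BB.

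## 2 Preliminaries

**Hypergraph matching.** A *matching* $M$ is a set of pairwise disjoint edges, and $V(M)$ is their union. It is *maximal* in a family of edges if every edge of the family meets $V(M)$. An edge *avoids* a vertex set if the two are disjoint. We write $\lg$ for $\log_2$.

**Parallel model.** We use the fork-join model of [BB25], where cost is measured by work and depth. "With high probability" (whp) always refers to $m$.

**Dynamic model.** The hypergraph starts empty. A batch deletes some present edges and then inserts some absent ones. The bounds $r$ and $m$ are given. After each batch the adversary may read the entire matching.

**Standard algorithms.** Dictionaries are deterministic balanced search trees. All of ours hold $m^{O(1)}$ keys. With keys of $O(s)$ words, a lookup takes $O(s\log m)$ time. A batch of $k$ changes takes $O(ks\log m)$ work and $O(s\log^2m)$ depth, using parallel sorting and join-based set operations [BFS16].

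The *greedy matching* of a list of edges scans the list and keeps each edge that avoids all edges kept so far. We use the following result.

**Lemma 2.1** ([BB25], building on [BFS12, FN20])**.** *Given at most $m^{O(1)}$ edges of total size $m'$, their greedy matching in a uniformly random order can be computed with $O(m')$ expected work and $O(\log^2m)$ depth whp.*

We call this routine $\mathsf{greedy}$. Before each call we rename the vertices by sorting, which adds a factor $O(\log m)$ to the work. The list may contain repeated edges, and at most one copy of each is kept.

**Hardness assumption.** The Orthogonal Vectors problem gives two families $A,B$, each of at most $N$ subsets of $[d]$. It asks whether some $a\in A$ and $b\in B$ are disjoint.

OVH states that for every $\varepsilon>0$ there is a $c_0$ such that no randomized algorithm with error at most $1/3$ solves this problem in time $O(N^{2-\varepsilon})$ for $d=c_0\lg N$. Randomized SETH implies OVH [Wil05].

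## 3 Lower Bound

Given $A$ and $B$, we build a hypergraph $H(A,B)$ on the vertex set $[d]\cup\{\alpha,\beta\}$. It has an edge $a\cup\{\alpha\}$ for each $a\in A$ and an edge $b\cup\{\beta\}$ for each $b\in B$. Every edge contains $\alpha$ or $\beta$, so a matching has at most two edges. A matching with two edges is exactly a disjoint pair $(a,b)$.

**Lemma 3.1.** *Suppose $\{e\}$ is a maximal matching of $H(A,B)$. Then the set corresponding to $e$ belongs to no disjoint pair. Removing it from the instance therefore leaves the set of disjoint pairs unchanged.*

*Proof.* By symmetry, let $e=a\cup\{\alpha\}$. By maximality, every edge $b\cup\{\beta\}$ meets $e$. The common vertex is neither $\alpha$ nor $\beta$, so it lies in $a\cap b$. ∎

A one-edge answer thus certifies that one set intersects all sets on the other side. The algorithm may choose which set to certify, but the adversary can remove that set and demand another certificate.

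*Proof of Theorem 1.1.* Decreasing $\varepsilon$ only strengthens the theorem, so assume $\varepsilon\le\gamma/2$. Let $c_0$ be given by OVH for $\varepsilon$, and let $c=c_0+2$. Suppose the stated algorithm exists.

Take an instance $(A,B)$ with $d=c_0\lg N$, and put $m=2N$. Then $H(A,B)$ has at most $m$ edges and at most $c\lg m$ vertices.

We proceed in *epochs*. Each epoch starts a fresh copy of the algorithm on the edges that remain and repeats the following up to $q$ times.

- If the reported matching is empty, answer "no".
- If it has two edges, answer "yes".
- If it has one edge, delete that edge permanently.

Suppose every reported matching is maximal. By Lemma 3.1, the remaining instance always has the same disjoint pairs as the original one. A "yes" exhibits such a pair. A "no" is given only when no edge remains, so in that case there was no pair. Either answer is correct.

Every epoch but the last deletes $q$ edges. Since $q\le m$, there are at most $m/q+1\le2m/q$ epochs. Each costs $O(qm^{1-\varepsilon})$ expected time in the algorithm, plus $O(md)$ time to supply the edges and read the answers. The expected total is

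$$O\big(m^{2-\varepsilon}+m^{2-\gamma}d\big)=O(N^{2-\varepsilon}).$$

By a union bound, some epoch errs with probability at most $2/m$. Stopping after ten times the bound on the expected time adds at most $1/10$ to the error. For large $N$ the total error is below $1/3$, which contradicts OVH. ∎

*Proof of Corollary 1.2.* Let $c$ be the constant of Theorem 1.1 for $\gamma=1$ and $\varepsilon/2$, and let $\delta=\varepsilon/(2c)$. Suppose $f(r)\le2^{\delta r}$ for all large $r$.

Run the algorithm with $r=\lfloor c\lg m\rfloor$, so that $f(r)\le m^{\varepsilon/2}$. Inserting $m$ edges and deleting $m$ edges then takes $O(m\cdot m^{1-\varepsilon/2})$ time, which contradicts the theorem. ∎

The reduction needs only the vertex set $V(M)$, which determines the edge when $|M|=1$. Hiding the matched edges and revealing only the vertex cover therefore does not help.

## 4 Sampling an Edge that Avoids a Small Set

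In Sections 4–6 we assume $r\le\lg m$; the other case is handled in Section 6.3. This assumption gives

$$2^r\le 2\,m^{1-1/r}, \tag{1}$$

because $r-1\le\frac{r-1}{r}\lg m$.

The algorithm will need a random edge through a given vertex $v$ that avoids a given set $X$. For a family $\mathcal E$ of edges, define

$$a(v,X)=\big|\{e\in\mathcal E: v\in e,\ e\cap X=\emptyset\}\big|,\qquad Q(X)=\sum_{i=0}^{r-1}\binom{|X|}{i}.$$

**Lemma 4.1.** *A family $\mathcal E$ of at most $m$ edges can be maintained under batches of updates with $O(2^rr\log^2m)$ work per edge and $O(r\log^2m)$ depth per batch. Given $v$ and $X$ with $Q(X)\le m^{O(1)}$, we can compute $a(v,X)$ and, if it is positive, draw one of the counted edges uniformly at random. This takes $O(Q(X)\,r\log^2m)$ expected work and $O(r\log^2m)$ depth whp.*

*Proof.* Give each edge a distinct label of $b=\lceil\lg m\rceil$ bits. The labels of deleted edges are kept on a stack and reused.

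For a bit string $p$ of length at most $b$ and a nonempty vertex set $S$, let $c(p,S)$ be the number of edges that contain $S$ and whose label starts with $p$. We store the nonzero counters in a dictionary with keys of $O(r)$ words. An edge contributes to at most $(b+1)2^r$ counters. Aggregating the changes by sorting and applying them as one batch gives the update bounds.

If $v\in X$, then $a(v,X)=0$. Otherwise consider

$$a_p=\sum_{S\subseteq X,\ |S|\le r-1}(-1)^{|S|}\,c\big(p,S\cup\{v\}\big).$$

An edge $e\ni v$ whose label starts with $p$ has $|e\cap X|\le r-1$. It therefore contributes $\sum_{S\subseteq e\cap X}(-1)^{|S|}$, which is $1$ if $e$ avoids $X$ and $0$ otherwise. No other edge contributes. So $a_p$ counts the wanted edges with prefix $p$, and the empty prefix gives $a(v,X)$.

We list the sets $S$ once, in order of size, with $O(rQ(X))$ work and $O(r\log m)$ depth. Each $a_p$ then costs $Q(X)$ parallel lookups and one sum. That is $O(Q(X)\,r\log m)$ work and $O(r\log m)$ depth.

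To sample, choose $j$ uniformly from $\{1,\dots,a(v,X)\}$ and find the $j$th wanted label one bit at a time. At prefix $p$, append $0$ if $j\le a_{p0}$. Otherwise subtract $a_{p0}$ from $j$ and append $1$. This takes $b$ evaluations. ∎

## 5 Algorithm

Let $D=\lceil3r\,m^{1-1/r}\rceil$. Every vertex is *light* or *heavy*, and it starts light. A light vertex becomes heavy when its degree exceeds $2D$. A heavy vertex becomes light when its degree falls below $D$. An edge is *major* if it contains a heavy vertex, and *minor* otherwise.

**Definition 5.1.** A *two-tier matching* is a pair $(M_1,M_2)$ satisfying two invariants, where $X=V(M_1)$.

1. $M_1$ is a maximal matching of the major edges.
2. $M_2$ is a maximal matching of the minor edges that avoid $X$.

These invariants imply that $M_1\cup M_2$ is a maximal matching. The set $X$ is small, so $M_1$ can be repaired with Lemma 4.1. Light vertices have few edges, so $M_2$ can be repaired by scanning.

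We store the incident edges, status and matched edge of each vertex, together with the set $X$. We also keep the structure of Lemma 4.1 for the family of major edges. A batch is processed in four steps.

**Step 1: update the hypergraph.**
- Apply the batch to the incidence lists and update the status of the affected vertices.
- Treat every surviving edge at a vertex whose status changed as deleted and then reinserted.
- Let $R$ be the set of all deleted edges and $I$ the set of all inserted edges, including these.
- Remove $R$ from $M_1$ and $M_2$, and update the sampling structure.
- Let $F$ be the set of vertices of the edges just removed from $M_1$.

**Step 2: match new major edges.** Run $\mathsf{greedy}$ on the major edges of $I$ that avoid $X$, and add the result to $M_1$.

**Step 3: repair $M_1$.** Call $v\in F$ *active* if $a(v,X)>0$. While some vertex is active, perform the following *round*.
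- Each active $v$ independently draws a uniformly random major edge that contains $v$ and avoids $X$.
- Run $\mathsf{greedy}$ on these samples, and add the result to $M_1$.

The set $X$ only grows during this step, so a vertex found inactive is not tested again.

**Step 4: repair $M_2$.**
- Remove from $M_2$ every edge that contains a vertex added to $X$ in Steps 2 and 3.
- Let $F'$ be the set of light vertices of all edges removed from $M_1$ or $M_2$ during this batch.
- The *candidates* are the minor edges that lie in $I$ or contain a vertex of $F'$.
- Run $\mathsf{greedy}$ on the candidates that avoid $X\cup V(M_2)$, and add the result to $M_2$.

Steps 2 and 3 ignore $M_2$. A major edge may therefore displace minor edges, but the vertices freed in this way are all light.

## 6 Analysis

### 6.1 Correctness

**Lemma 6.1.** *After each batch, $(M_1,M_2)$ is a two-tier matching.*

*Proof.* An edge whose class changes lies in both $R$ and $I$. So after Step 1, $M_1$ contains only major edges and $M_2$ only minor ones. Steps 2 and 3 add disjoint edges that avoid $X$. Step 4 removes all conflicts with $X$ and then adds disjoint edges that avoid both matchings. It remains to check maximality.

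Suppose a major edge $e$ avoids $X$ at the end of the batch. Then $e\notin I$, since otherwise it would meet $X$ after Step 2. So $e$ was present and major before the batch, and it contained a vertex $v$ of the old $X$. The edge of $M_1$ at $v$ was removed, so $v\in F$. But $e$ shows that $a(v,X)>0$ throughout Step 3, which contradicts the end of that step.

Suppose a minor edge $e$ avoids $X\cup V(M_2)$ at the end. If $e\notin I$, it was present before the batch and contained a matched vertex $v$. This vertex is light because $e$ is minor, and its matched edge was removed. So $v\in F'$. In either case $e$ was a candidate and was passed to $\mathsf{greedy}$, whose output must meet it. This is a contradiction. ∎

### 6.2 The Cost of Repairing $M_1$

**Lemma 6.2.** *Throughout Steps 2 and 3, $Q(X)\le e\cdot m^{1-1/r}$.*

*Proof.* Let $h$ be the number of heavy vertices. Each has degree at least $D$, so $h\le rm/D\le m^{1/r}/3$. The edges of $M_1$ are disjoint and each contains a heavy vertex, so $|X|\le rh$.

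If $h=0$, then $Q(X)=1$. Otherwise, the bound $\sum_{i\le k}\binom si\le(es/k)^k$ for $s\ge k$ gives

$$Q(X)\le\Big(\frac{e\,rh}{r-1}\Big)^{r-1}\le e\,(eh)^{r-1}\le e\cdot m^{1-1/r}.\qquad∎$$

The next lemma uses only random bits drawn after the batch is fixed. It therefore holds against an adaptive adversary.

**Lemma 6.3.** *Each $v\in F$ is active for $O(\log m)$ rounds in expectation. Step 3 has $O(\log m)$ rounds whp.*

*Proof.* Fix a round and an active vertex $v$, and let $a=a(v,X)$ at the start of the round. We show that with probability at least $1/2$ the round ends with $a(v,X)\le a/2$.

View the random order used by $\mathsf{greedy}$ as an order on the active vertices. Condition on this order and on the samples of the vertices before $v$. This determines the set $X'\supseteq X$ that is covered when $v$'s sample is reached. That sample is still uniform among its $a$ possible values. There are two cases.

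- At least half of these $a$ edges meet $X'$. Then the count at least halves, whatever $v$ draws.
- Fewer than half meet $X'$. Then with probability more than $1/2$ the sample avoids $X'$ and is kept. In that event $v$ joins $X$ and its count drops to zero.

The count starts at no more than $m$ and never increases, so $\lfloor\lg m\rfloor+1$ halvings make it zero. This gives the expectation. A Chernoff bound and a union bound over the at most $rm$ vertices of $F$ give the high-probability bound. ∎

### 6.3 Overall Cost Bounds

Write $k=|R|+|I|$ for the size of a batch after Step 1 has enlarged it.

**Lemma 6.4.** *Over any sequence of batches containing $N$ updates, the values of $k$ sum to $O(rN)$.*

*Proof.* Suppose a vertex becomes heavy with degree $d>2D$. Its degree was below $D$ at its previous change of status, or at the start. So at least $d-D\ge d/2$ updates have touched it since then.

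Suppose a vertex becomes light with degree $d<D$. Its degree exceeded $2D$ at its previous change of status. So more than $d$ updates have touched it since then.

Each update touches at most $r$ vertices. Hence the degrees at all changes of status sum to at most $2rN$. Each edge counted in this sum adds at most two to $k$. ∎

*Proof of Theorem 1.3.* If $r>\lg m$, then $m<2m^{1-1/r}$, and it suffices to recompute the matching after each batch with Lemma 2.1. Otherwise we use the algorithm above, which is correct by Lemma 6.1. We bound its expected work step by step.

- Steps 1 and 2 take $O(k\,2^rr\log^2m)$ work. By (1) this is $O(k\,r\,m^{1-1/r}\log^2m)$.
- In Step 3 we have $|F|\le rk$. By Lemmas 4.1, 6.2 and 6.3, each vertex of $F$ costs $O(r\,m^{1-1/r}\log^3m)$. This covers its share of the calls to $\mathsf{greedy}$. The total is $O(k\,r^2m^{1-1/r}\log^3m)$.
- Step 2 adds at most $k$ edges to $M_1$. Step 3 adds at most $|F|\le rk$, since each added edge covers a vertex of $F$. So Step 4 removes at most $2r^2k$ edges from $M_2$, and $|F'|=O(r^3k)$. Each light vertex has at most $2D$ edges, and each candidate costs $O(r\log m)$. The total is $O(k\,r^4D\log m)=O(k\,r^5m^{1-1/r}\log m)$.

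A batch thus costs $O(k\,r^5m^{1-1/r}\log^3m)$ in expectation, conditioned on everything that happened before it. Lemma 6.4 now gives the amortized bound.

Steps 1, 2 and 4, and each round of Step 3, have $O(r\log^2m)$ depth whp. By Lemma 6.3 the whole batch has $O(r\log^3m)$ depth whp.

For the deterministic version, replace $\mathsf{greedy}$ by a sequential scan in any order. In Step 3, visit the vertices of $F$ one at a time. If $a(v,X)>0$, add the available edge at $v$ with the smallest label, which Lemma 4.1 finds by taking $j=1$. Each vertex is inactive after its visit, so the proof of Lemma 6.1 and the work bounds still apply. ∎

*Proof of Theorem 1.4.* If $r>\lg m$, recomputing after each batch costs $O(rm\log m)=O(r2^r\log m)$, which is within the bound.

Otherwise, declare every vertex permanently heavy. Then $M_2$ is empty, Step 4 is skipped, and $k$ is the size of the batch itself. Since $|X|\le r\nu$, the calculation in Lemma 6.2 gives $Q(X)\le e^r\nu^{r-1}$. If this quantity exceeds $m$, recomputing is again within the bound. If not, Lemma 4.1 applies, and Steps 1–3 cost

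$$O\big(k\,(2^rr\log^2m+r^2e^r\nu^{r-1}\log^3m)\big).$$

The depth bound and the deterministic version are as before. ∎

## 7 Conclusion

Under SETH, the oblivious adversary in the $\mathrm{poly}(r)$ algorithms for hypergraph maximal matching cannot be replaced by an adaptive one. At logarithmic rank, an adaptive adversary forces nearly linear work per update, while an oblivious one allows polylogarithmic work. At every constant rank, a polynomial saving over recomputation is possible, both deterministically and in parallel.

Two questions remain. The first is whether update time $2^{O(r)}m^{1-\varepsilon}$, with $\varepsilon$ independent of $r$, is possible without a bound on the matching number. The second is whether polylogarithmic update time is possible at constant rank, beginning with graphs. Theorem 1.4 shows that a hard instance for constant rank would have to contain large matchings, so the reduction given here cannot settle that question.
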